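\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\range}[2]{[#1\,.\,.\,#2)}

\title{Sublinear-Time Edit Distance with a Single Pruning Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(k,K)$-gap edit distance problem asks to tell apart pairs of length-$n$ strings at edit distance at most $k$ from pairs at distance at least $K$. Bringmann, Cassis, Fischer and Nakos (STOC~'22) solved it for $K=\Theta(kB\log_B k)$ in time $(n/k)\cdot(\log k)^{O(\log_B k)}+\widetilde O(k^4\poly(B))$, for every $2\le B\le k$. Their algorithm prunes the recursion of Andoni, Krauthgamer and Onak (FOCS~'10) by a case analysis of periodic, random-like and intermediate strings.

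We give a short proof of this theorem for the whole range of parameters. A sparse random sample of short windows is likely to miss all edits, so each sampled window yields a list of shifts that contains the shift of an optimal alignment. We prune a subproblem when all shifts on its shortest list pass a Hamming distance test. No other pruning rule is needed. The proof uses only the Chernoff bound, the Fine--Wilf lemma, and the Knuth--Morris--Pratt and Landau--Vishkin algorithms.
\end{abstract}

\section{Introduction}

The \emph{edit distance} $\ED(X,Y)$ counts the fewest insertions, deletions and substitutions that turn a string $X$ into a string $Y$. For strings of length $n$, dynamic programming finds it in quadratic time, and the Strong Exponential Time Hypothesis rules out a polynomial speed-up~\cite{BI15}. One can do better for small distances, since $\ED(X,Y)\le k$ can be decided in time $O(n+k^2)$~\cite{LV88}. One can also approximate. For any fixed $\eta>0$, time $O(n^{1+\eta})$ suffices for a polylogarithmic factor, as shown by Andoni, Krauthgamer and Onak~\cite{AKO10}, and even for a constant factor~\cite{AN20}. A recent preprint announces an approximation scheme in time $n^{1+o(1)}$~\cite{Ope26}.

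Algorithms that read only part of the input are studied through the \emph{$(k,K)$-gap edit distance} problem: given random access to $X$ and $Y$, answer \textsc{Close} if $\ED(X,Y)\le k$ and \textsc{Far} if $\ED(X,Y)\ge K$. This line of work began with Batu et al.~\cite{BEK03}. Goldenberg, Krauthgamer and Saha~\cite{GKS19} and Kociumaka and Saha~\cite{KS20} handled $K=\Theta(k^2)$ in time $\widetilde O(n/k+\poly(k))$.\footnote{The notation $\widetilde O(T)$ stands for $T\cdot(\log T)^{O(1)}$.} Bringmann, Cassis, Fischer and Nakos~\cite{BCFN22a} then reached $K=k^{1+o(1)}$ within this time. For small $k$ that is almost optimal, because $\Omega(n/K)$ queries are needed already for Hamming distance.

Their proof is long. It determines the edit distances between shifts of periodic strings and of strings with large \emph{block periodicity}, treats the intermediate case by interrupting recursive calls, and finds matching shifts with a multi-stage tester. How much of this does the theorem need?

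\paragraph{Our Contribution}
We reprove the main theorem of~\cite{BCFN22a} without any of these steps.

\begin{theorem}[Main Theorem]\label{thm:main}
For all integers $2\le B\le k$, a randomized algorithm with error probability at most $0.1$ solves $(k,\,70\,kB\log_B k)$-gap edit distance in time
\[
  O\Big(\frac nk\Big)\cdot(\log k)^{O(\log_B k)}+\widetilde O(k^4B).
\]
\end{theorem}

This is the original statement with an explicit constant in the gap and with $B$ in place of $\poly(B)$. (Rounding down a non-integer $B$ only affects constants.) The two consequences drawn in~\cite{BCFN22a} follow as they do there.

\begin{corollary}[Subpolynomial Gap]\label{cor:subpoly}
Time $O(n/k+k^{4+o(1)})$ suffices for $(k,K)$-gap edit distance with $K=k\cdot 2^{O(\sqrt{\log k\log\log k})}$.
\end{corollary}

\begin{corollary}[Polylogarithmic Gap]\label{cor:polylog}
For fixed $\eta\in(0,1)$, time $O(n/k^{1-\eta}+k^{4+o(1)})$ suffices for $(k,K)$-gap edit distance with $K=k\cdot(\log k)^{O(1/\eta)}$.
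\end{corollary}

\paragraph{Our Techniques}
As in~\cite{AKO10,BCFN22a}, we split $X$ recursively and compare each piece with many shifts of the corresponding piece of $Y$. In~\cite{BCFN22a}, a piece is pruned once its distances to \emph{all} shifts are known, and this requirement is what calls for a structure theory. We ask for less. An estimate must not be much too small at any shift, but it may be arbitrarily too large at all shifts except one, namely the shift used by a fixed optimal alignment. A random window tells us a list of candidates for that shift. So if all candidates nearly match the whole piece, we can give them cost zero and use the trivial upper bound everywhere else. Periodicity enters only once, to show that the test for this condition passes often enough.

The surrounding framework is borrowed. The recursion over shifts and the method of precision sampling are due to Andoni, Krauthgamer and Onak~\cite{AKO10,AKO11}. We implement precision sampling by randomized rounding, a variant of threshold sampling (see~\cite{DLT05}), and analyze it with the sandwiching argument of~\cite{AKO11}. From~\cite{BCFN22a} we take the plan of pruning a tree with $\poly(k)$ leaves under a time limit, the treatment of the leaves, and the linear-time minimization over shifts. Testing strings against a periodic extension appears in~\cite{GKS19,KS20,BCFN22a}. An analysis of the recursion that avoids defining a ``tree distance'' appears in~\cite{BCFN22b}. That paper also simplifies the pruning, but it preprocesses a whole input string.

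\paragraph{Comparison to Bringmann, Cassis, Fischer and Kociumaka~\cite{BCFK24}}
This is the closest earlier work, and the only other route to results of this kind that we know of. It samples \emph{breaks}, which are windows without a short period. It observes that sampled breaks are likely to be free of edits, and that a stretch without sampled breaks contains few breaks and hence splits into few periodic parts. We use both observations. In~\cite{BCFK24} they reduce the problem to instances of small block periodicity. These are subsampled by a second layer of precision sampling and solved by a refinement of~\cite{BCFN22a}, which still approximates distances between periodic strings for all shifts, using the dynamic algorithm of~\cite{KMS23}. Our point is that the \emph{periodic} sampled windows are just as informative as the breaks. Using both kinds in one rule removes the reduction as well as the special algorithm it reduces to. In return for its extra work, \cite{BCFK24} lowers the term $k^{4+o(1)}$ in Corollary~\ref{cor:subpoly} to $k^{2+o(1)}$. We do not recover that improvement.

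\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and lists the classical facts we use. Section~\ref{sec:overview} presents the algorithm and states the lemmas behind it, and Section~\ref{sec:detail} analyzes it. The two lemmas that belong to the framework are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $\range ij=\{i,\dots,j-1\}$, and call the elements of $S=\{-k,\dots,k\}$ \emph{shifts}. We work on a word RAM in which a position or a symbol fits into one word.

\paragraph{Strings}
The inputs $X,Y$ are indexed by $\range0n$. At all other integer positions both strings hold the same filler symbol, so that the substring $X\range ij$ always has length $j-i$. An integer $p\ge1$ is a \emph{period} of a string if any two of its symbols at distance $p$ are equal. All occurrences of a pattern in a text can be listed in linear time~\cite{KMP77}.

\begin{fact}[Fine and Wilf~\cite{FW65}]\label{fact:fw}
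A string of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.
\end{fact}

\begin{fact}[Landau and Vishkin~\cite{LV89}]\label{fact:lv}
Let $P,T$ be strings with $|T|=|P|+2k$. For $0\le d\le2k$, let $e_d$ be the least edit distance between $P$ and a suffix of $T\range0{|P|+d}$. All values $\min(e_d,k+1)$ can be computed in expected time $O(|P|+k^2)$.
\end{fact}

This is the classical algorithm for pattern matching with $k$ differences. After linear-time preprocessing it spends $O(k)$ time per diagonal, and here only the diagonals $-k,\dots,3k$ matter. The time is in expectation because we hash the symbols to a small range before building the suffix tree~\cite{FFM00}.

\paragraph{Alignments}
Whenever $\ED(X,Y)\le k$, we fix one optimal edit sequence for the analysis. Attaching each insertion to a neighboring symbol of $X$ gives positions $0=A(0)\le\dots\le A(n)=n$ such that the costs $c(x)=\ED(X[x],Y\range{A(x)}{A(x+1)})$ sum to at most $k$. Let $\sigma(x)=A(x)-x$, extend $c$ and $\sigma$ by zero to all integers, and write $c(I)=\sum_{x\in I}c(x)$. For all $i\le j$,
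\begin{equation}\label{eq:align}
  |\sigma(j)-\sigma(i)|\;\le\;\ED\big(X\range ij,\,Y\range{i+\sigma(i)}{j+\sigma(j)}\big)\;\le\;c(\range ij).
\end{equation}
The first inequality compares lengths, and the second concatenates edit sequences. In particular, $\sigma$ takes values in $S$. An interval $I$ is \emph{clean} if $c(I)=0$. On a clean interval, $\sigma$ is constant and $X[x]=Y[x+\sigma(x)]$.

\paragraph{Concentration}
We use the Chernoff bound in the following form. If $V$ is a sum of independent $0/1$ variables with mean $\mu$, and $t>0$, then each of the events $V\ge\mu+t$ and $V\le\mu-t$ has probability at most $\exp(-t^2/(2\mu+t))$.

\section{Overview}\label{sec:overview}

We first set up the recursion (Section~\ref{sec:recursion}) and then add the pruning rule (Section~\ref{sec:rule}). Until Section~\ref{sec:final} we assume that $k$ exceeds a large constant and that $n>k^4$. The parameters are
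\[
  D=\lceil4\log_Bk\rceil,\qquad \delta=k^{-7},\qquad \varepsilon=\frac1{5D},\qquad
  \gamma=\frac{1+\varepsilon}{1-\varepsilon},\qquad
  \lambda=1+\Big\lceil\frac{3\ln(1/\delta)}{\varepsilon}\Big\rceil .
\]
Note that $4\le D\le5\log_Bk$ and $\gamma^D\le(1+\frac1{2D})^D\le2$.

\subsection{The Recursion}\label{sec:recursion}

\paragraph{First Ingredient: A Shallow Tree}
Let $m$ be the least multiple of $k$ that is at least $\max(400k^2\ln k,\,n/k^4)$. Append filler symbols to both strings until $m$ divides $n$. This preserves the edit distance and at most doubles $n$. Cut $\range0n$ into $n/m\le k^4\le B^D$ intervals of length $m$. These are the \emph{leaves}, at height $0$. Form the nodes of each next height by grouping $B$ consecutive nodes (the last group may be smaller), up to a single root at height $D$. The tree has at most $(D+1)n/m\le k^5$ nodes.

For a node $v$ with interval $I_v=\range ij$ and a shift $s$, let
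\[
  E_v(s)=\ED\big(X\range ij,\,Y\range{i+s}{j+s}\big).
\]
We want to estimate $E_{\mathrm{root}}(0)=\ED(X,Y)$. Edit sequences can be concatenated, and changing the shift by one costs at most two edits. Hence
\begin{equation}\label{eq:basic}
  E_v(s)\le\sum_{w\text{ child of }v}E_w(s)\quad\text{if $v$ is not a leaf,}\qquad\text{and}\qquad
  E_v(s)\le E_v(s')+2|s-s'|.
\end{equation}

\paragraph{Second Ingredient: Randomized Rounding}
Each node may make an additive error, called its \emph{tolerance}. To keep the errors of $B$ children from adding up, we round their answers at random thresholds before summing them. For $x\ge0$ and $u\in(0,1]$ let
\[
  R_u(x)=\big|\{\ell\in\mathbb Z_{\ge0}:\ell+u\le x\}\big|.
\]
Thus $x$ is rounded up if its fractional part is at least $u$, and down otherwise. The next lemma says that a child with threshold $u$ can afford an error proportional to $u$. Its proof is in Appendix~\ref{app:rounding}.

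\begin{lemma}[Rounding]\label{lem:rounding}
Fix $q>0$ and $b_1,\dots,b_r\ge0$ with $r\le B$. Draw $u_1,\dots,u_r$ independently and uniformly from $\{\frac1B,\frac2B,\dots,1\}$. For $f\in\mathbb R_{\ge0}^r$ let $\Sum(f)=q\sum_wR_{u_w}(f_w/q)$. Each of the following statements holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(a)] Every $f$ with $f_w\ge b_w-\varepsilon qu_w$ for all $w$ satisfies $\Sum(f)\ge\gamma^{-1}\sum_wb_w-\lambda q$.
\item[(b)] Every $f$ with $f_w\le b_w+\varepsilon qu_w$ for all $w$ satisfies $\Sum(f)\le\gamma\sum_wb_w+\lambda q$.
\end{enumerate}
\end{lemma}

Both statements cover all $f$ at once, so $f$ may depend on the thresholds.

\paragraph{Third Ingredient: Reading a Leaf}
A leaf that is not pruned is read in full. The following lemma is a direct consequence of Fact~\ref{fact:lv} and holds for all $n$ and $k$; see Appendix~\ref{app:reading}.

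\begin{lemma}[Reading]\label{lem:reading}
Given an interval $I=\range ij$, one can compute in expected time $O(|I|+k^2)$ numbers $G(s)\ge\ED(X\range ij,Y\range{i+s}{j+s})$ for all $s\in S$, such that $G(\sigma(j))\le2c(I)$ if $\ED(X,Y)\le k$.
\end{lemma}

\subsection{The Pruning Rule}\label{sec:rule}

\begin{definition}[Windows and Candidates]
For every multiple $a$ of $k$ in $\range0n$, the \emph{window} at $a$ is the interval $\range{a-2k}{a+3k}$. A shift $s$ is a \emph{candidate} of the window if $X[x]=Y[x+s]$ for all its positions $x$. A window with exactly one candidate is \emph{decisive}.
\end{definition}

The windows \emph{of} a node $v$ with $I_v=\range ij$ are those with $a\in I_v$. Their union is $J_v=\range{i-2k}{j+2k}$. We call $v$ \emph{clean} if $J_v$ is clean.

\paragraph{First Insight: Random Windows Locate the Alignment}
Before the recursion starts, we make each window an \emph{anchor} independently with probability $\rho=1/(100k)$. We list the candidates of each anchor by pattern matching in time $O(k)$. For each node $v$ we pick an anchor of $v$ with the fewest candidates. Let $a_v$ be its position and $C_v$ its set of candidates. If $v$ has no anchor, let $C_v=\emptyset$.

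If $\ED(X,Y)\le k$, then most likely all anchors are clean. In that case $\sigma(a_v)\in C_v$, so the alignment visits $C_v$ inside $I_v$. It is then safe to prune $v$ if \emph{all} shifts in $C_v$ are cheap on $I_v$. We check this with a single sampling test.

\begin{lemma}[Candidate Test]\label{lem:test}
Fix the anchors. There is a test which, given a node $v$ and $\tau>0$, runs in time $O(k+|I_v|\log(k)/\tau)$, fails if $C_v=\emptyset$, and has the following properties.
\begin{enumerate}
\item[(a)] If $E_v(s)>\tau$ for some $s\in C_v$, it passes with probability at most $\delta$.
\item[(b)] If $\ED(X,Y)\le k$ and $v$ is clean, it always passes in the following two cases: (i)~$v$ has a decisive anchor; (ii)~$v$ has an anchor, and no window of $v$ is decisive.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg:main} is the complete recursion. We call it on the root with tolerance $k$.

\begin{algorithm}[ht]
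\caption{$\textsc{Solve}(v,\tau_v)$, returning numbers $F_v(s)\ge0$ for all $s\in S$}\label{alg:main}
\begin{algorithmic}[1]
\If{the Candidate Test passes on $v$ and $\tau_v$}
  \State $G(s)\gets0$ for $s\in C_v$, and $G(s)\gets\infty$ for $s\in S\setminus C_v$ \Comment{prune}
\ElsIf{$v$ is a leaf}
  \State compute $G$ by Lemma~\ref{lem:reading} for $I_v$ \Comment{read}
\Else
  \State $q\gets\tau_v/\lambda$ \Comment{recurse}
  \For{each child $w$ of $v$}
    \State draw $u_w$ uniformly from $\{\frac1B,\frac2B,\dots,1\}$ and set $\tau_w\gets\varepsilon qu_w$
    \State $F_w\gets\textsc{Solve}(w,\tau_w)$
  \EndFor
  \State $G(s)\gets q\sum_wR_{u_w}(F_w(s)/q)$ for $s\in S$
\EndIf
\State \Return $F_v(s)=\min_{s'\in S}\big(G(s')+2|s-s'|\big)$ for $s\in S$
\end{algorithmic}
\end{algorithm}

\paragraph{Second Insight: Few Leaves Are Read}
A clean node with many more than $k$ decisive windows probably has a decisive anchor, and is then pruned by case~(i). In a clean node with few decisive windows, all but a few leaves are pruned by case~(ii). The algorithm need not know which situation it is in.

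\begin{lemma}[Number of Leaves Read]\label{lem:count}
If $\ED(X,Y)\le k$, then Algorithm~\ref{alg:main} reads $O(k^2BD)$ leaves in expectation.
\end{lemma}

\section{The Algorithm in Detail}\label{sec:detail}

We construct the test in Section~\ref{sec:test}, prove correctness and bound the running time in Section~\ref{sec:together}, and conclude in Section~\ref{sec:final}.

\subsection{The Candidate Test}\label{sec:test}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $I_v=\range ij$. If $C_v=\emptyset$, the test fails. Otherwise pick $s_0\in C_v$ and define a reference string $Z$ on all integer positions. If $|C_v|=1$, let $Z=X$. If $|C_v|\ge2$, let
\[
  p=\gcd\{s-s_0:s\in C_v\}\le2k\qquad\text{and}\qquad Z[x]=X\big[a_v+((x-a_v)\bmod p)\big].
\]
In both cases,
\begin{equation}\label{eq:invariant}
  Z[x+s-s_0]=Z[x]\qquad\text{for all $s\in C_v$ and all $x$.}
\end{equation}
Call $x\in\range{i-k}{j+k}$ a \emph{violation} if $X[x]\ne Z[x]$ or $Y[x]\ne Z[x-s_0]$. The test draws $\lceil4|I_v|\ln(1/\delta)/\tau\rceil$ independent uniform positions from this range and passes if none is a violation. Computing $p$ takes time $O(k)$ and each sample takes constant time.

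\medskip\noindent\emph{Part (a).}
Let $s\in C_v$ and $x\in I_v$. If neither $x$ nor $x+s$ is a violation, then
\[
  X[x]=Z[x]=Z[x+s-s_0]=Y[x+s].
\]
So $E_v(s)$ is at most twice the number of violations. If $E_v(s)>\tau$, more than $\tau/2$ of the at most $2|I_v|$ positions in the range are violations, and all samples miss them with probability at most $\delta$.

\medskip\noindent\emph{Part (b).}
Let $s^*$ be the constant value of $\sigma$ on $J_v$. It is a candidate of every window of $v$, so $s^*\in C_v$. It suffices to show that $X$ and $Z$ agree on $J_v$. Indeed, for $x\in\range{i-k}{j+k}$ both $x$ and $x-s^*$ lie in $J_v$. Then $X[x]=Z[x]$ and, by~\eqref{eq:invariant}, $Y[x]=X[x-s^*]=Z[x-s^*]=Z[x-s_0]$, so there is no violation.

In case~(i) we have $|C_v|=1$ and thus $Z=X$. In case~(ii) every window of $v$ has two candidates $s<s'$. Any such pair gives $X[x]=Y[x+s']=X[x+s'-s]$ whenever $x$ and $x+s'-s$ lie in the window. So $X$ has the period $s'-s\le2k$ on this window. By repeated use of Fact~\ref{fact:fw}, $X$ has period $p$ on the window at $a_v$.

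This period spreads to all windows of $v$. Suppose that $X$ has period $p$ on one window and period $p'\le2k$ on an adjacent one. Their overlap has length $4k$, so it has period $g=\gcd(p,p')$ by Fact~\ref{fact:fw}. On the second window, $X$ is the $p'$-periodic extension of the overlap, and $g$ divides $p'$. Hence $X$ has period $g$ there, and thus period $p$. Finally, any two positions of $J_v$ at distance $p$ lie in a common window of $v$. So $X$ has period $p$ on $J_v$, and therefore agrees with $Z$ on $J_v$.
\end{proof}

\subsection{Assembling the Analysis}\label{sec:together}

For the analysis, imagine that all thresholds $u_w$ are drawn in advance and that the test is run at every node with fresh randomness. Then the tolerances $\tau_v$ and the outputs $F_v$ are defined also at nodes that the algorithm does not reach.

\paragraph{Correctness}
One induction gives a lower bound at every shift and an upper bound at the shift of the alignment.

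\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:correct}
With probability at least $0.94$, we have $F_{\mathrm{root}}(0)\ge\frac12\ED(X,Y)-k$ and, if $\ED(X,Y)\le k$, also $F_{\mathrm{root}}(0)\le6BDk$.
\end{lemma}

\begin{proof}
If $\ED(X,Y)\le k$, write $c_v=c(I_v)$ and $\sigma_v=\sigma(j)$ for a node $v$ with $I_v=\range ij$. We show that every node $v$ of height $h$ satisfies
\begin{align}
  F_v(s)&\ge\gamma^{-h}E_v(s)-\tau_v&&\text{for all }s\in S,\label{eq:lower}\\
  F_v(\sigma_v)&\le2B(h+1)\gamma^hc_v+\tau_v&&\text{if }\ED(X,Y)\le k.\label{eq:upper}
\end{align}
At the root we have $\tau_v=k$, $\gamma^h\le2$, $\sigma_v=0$ and $c_v\le k$. The lemma follows since $4B(D+1)k+k\le6BDk$.

We assume the following events, the last two only if $\ED(X,Y)\le k$.
\begin{enumerate}
\item Whenever the test passes at a node $v$, we have $E_v(s)\le\tau_v$ for all $s\in C_v$.
\item For every node $v$ of height $h\ge1$ and every $s\in S$, statement~(a) of Lemma~\ref{lem:rounding} holds for the children $w$ of $v$, with $q=\tau_v/\lambda$ and $b_w=\gamma^{1-h}E_w(s)$.
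\item For every node $v$ of height $h\ge1$, statement~(b) holds with $q=\tau_v/\lambda$ and $b_w=2Bh\gamma^{h-1}c_w+2c_v$.
\item All anchors are clean.
\end{enumerate}
The numbers $b_w$ are not random, and the thresholds of the children of $v$ are independent of $\tau_v$. So by Lemmas~\ref{lem:rounding} and~\ref{lem:test}(a), the first three events fail with total probability at most $k^5(2k+3)\delta\le0.01$. Every position lies in at most five windows, so at most $5k$ windows are not clean, and the fourth event fails with probability at most $5k\rho=0.05$. We now use induction on $h$.

\medskip\noindent\emph{The lower bound~\eqref{eq:lower}.}
We first check that $G(s)\ge\gamma^{-h}E_v(s)-\tau_v$ for all $s$. If $v$ is pruned, this follows from event~1. If $v$ is read, it follows from Lemma~\ref{lem:reading}. Otherwise the induction hypothesis and event~2 give $G(s)\ge\gamma^{-h}\sum_wE_w(s)-\tau_v$, and we apply the first inequality in~\eqref{eq:basic}. The second inequality in~\eqref{eq:basic} carries the bound over to $F_v$, because for all $s'$,
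\[
  G(s')+2|s-s'|\ge\gamma^{-h}\big(E_v(s')+2|s-s'|\big)-\tau_v\ge\gamma^{-h}E_v(s)-\tau_v .
\]

\noindent\emph{The upper bound~\eqref{eq:upper}.}
If $v$ is pruned, then $\sigma(a_v)\in C_v$ by event~4, so $F_v(\sigma_v)\le2|\sigma_v-\sigma(a_v)|\le2c_v$ by~\eqref{eq:align}. If $v$ is read, then $F_v(\sigma_v)\le G(\sigma_v)\le2c_v$ by Lemma~\ref{lem:reading}. Otherwise consider a child $w$. By the last line of the algorithm, $F_w$ changes by at most $2$ between adjacent shifts, and $|\sigma_v-\sigma_w|\le c_v$ by~\eqref{eq:align}. The induction hypothesis yields
\[
  F_w(\sigma_v)\le F_w(\sigma_w)+2c_v\le2Bh\gamma^{h-1}c_w+2c_v+\tau_w .
\]
There are at most $B$ children and $\sum_wc_w=c_v$, so event~3 gives
\[
  F_v(\sigma_v)\le G(\sigma_v)\le\gamma\big(2Bh\gamma^{h-1}+2B\big)c_v+\tau_v\le2B(h+1)\gamma^hc_v+\tau_v .\qedhere
\]
\end{proof}

\paragraph{Running Time}
We count the leaves that are read and then add up all costs. The expectations below are unconditional.

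\begin{proof}[Proof of Lemma~\ref{lem:count}]
Since $m\ge4k$, each position lies in $J_v$ for at most two nodes $v$ of each height. So at most $2k$ nodes of each height are not clean. Call a clean node \emph{maximal} if it is the root or its parent is not clean. There are at most $2kBD$ maximal nodes, and they do not depend on the random choices.

At most $2k$ leaves are not clean. The expected number of leaves without an anchor is at most $k^4(1-\rho)^{m/k}\le1$. Every other leaf that is read has a decisive window, by case~(ii) of Lemma~\ref{lem:test}(b), and lies in the subtree of a maximal node $v$.

Fix such a node $v$ and let $t$ be its number of decisive windows. At most $t$ leaves in its subtree have a decisive window. If one of them is read, the test has failed at $v$, so by case~(i) none of the $t$ windows is an anchor. The expected number of these leaves that are read is therefore at most
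\[
  t(1-\rho)^t\le t\exp(-\rho t)\le1/\rho=100k .
\]
In total, at most $2k+1+200k^2BD$ leaves are read in expectation.
\end{proof}

\begin{lemma}[Running Time of Algorithm~\ref{alg:main}]\label{lem:time}
If $\ED(X,Y)\le k$, the expected running time, including the choice of anchors, is $(n/k)\cdot(\log k)^{O(D)}+\widetilde O(k^4B)$.
\end{lemma}

\begin{proof}
There are four contributions.
\begin{itemize}
\item \emph{Anchors.} We toss $n/k$ coins and spend time $O(k)$ per anchor. This is $O(n/k)$ in expectation.
\item \emph{Work per node.} The anchors $a_v$ are selected bottom-up. The minimum in the last line is computed for all $s$ by one sweep over $S$ in each direction. So apart from sampling and reading, a node costs $O(k)$, including its share of its parent's sum. Over $(D+1)n/m$ nodes this is $O(Dn/k)$, as $m\ge k^2$.
\item \emph{Samples.} Each threshold has $\Ex[1/u_w]=1+\frac12+\dots+\frac1B=O(\log k)$, and $\lambda/\varepsilon=O(\log^3k)$. Since $1/\tau_w=(1/\tau_v)\cdot(\lambda/\varepsilon)\cdot(1/u_w)$ with independent thresholds, every node has $\Ex[1/\tau_v]\le(\log k)^{O(D)}/k$. As $\sum_v|I_v|=(D+1)n$, all samples take expected time $(n/k)\cdot(\log k)^{O(D)}$.
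\item \emph{Reading.} By Lemmas~\ref{lem:reading} and~\ref{lem:count} this takes expected time $O(k^2BD)\cdot O(k^2\log k+n/k^4)$. As $B\le k$, this is $\widetilde O(k^4B)+O(Dn/k)$.
\end{itemize}
All tolerances and finite estimates are integer multiples of $(5DB\lambda)^{-D}$ and have $O(\log n+\log^2k)$ bits. Exact arithmetic thus costs another factor $\polylog(k)$, which both terms absorb.
\end{proof}

\subsection{Main Theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $k$ is bounded by a constant or that $n\le k^4$. Apply Lemma~\ref{lem:reading} to $\range0n$ and answer \textsc{Close} exactly if $G(0)\le2k$. This separates distance at most $k$ from distance above $2k$ in expected time $O(n+k^2)=O(n/k+k^4)$.

Otherwise choose the anchors, run Algorithm~\ref{alg:main}, and answer \textsc{Close} exactly if $F_{\mathrm{root}}(0)\le6BDk$. Suppose the conclusion of Lemma~\ref{lem:correct} holds. If $\ED(X,Y)\le k$, the answer is \textsc{Close}. If $\ED(X,Y)\ge70\,kB\log_Bk\ge14BDk$, then $F_{\mathrm{root}}(0)\ge7BDk-k>6BDk$ and the answer is \textsc{Far}.

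In both cases, we stop and answer \textsc{Far} once the time spent exceeds $25$ times the bound on its expectation for close inputs (given above or in Lemma~\ref{lem:time}). This cannot hurt on far inputs. On close inputs it happens with probability at most $0.04$, by Markov's inequality. The total error probability is at most $0.1$.
\end{proof}

For the corollaries we may assume that $k$ is large, since otherwise the exact algorithm of~\cite{LV88} is fast enough.

\begin{proof}[Proof of Corollary~\ref{cor:subpoly}]
Let $B=\lceil2^{\sqrt{\log k\log\log k}}\rceil$. There is an integer constant $\kappa$ such that, for all $k\le k'\le k^2$, the factor $(\log k')^{O(\log_Bk')}$ in Theorem~\ref{thm:main} is at most $B^\kappa$. Apply the theorem with $k'=kB^\kappa$ in place of $k$. The time is $O(n/k+k^{4+o(1)})$, and the algorithm separates distance at most $k\le k'$ from distance at least $kB^{O(1)}$.
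\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polylog}]
Write the factor in Theorem~\ref{thm:main} as $(\log k)^{\kappa\log_Bk}$ and take $B=\lceil(\log k)^{\kappa/\eta}\rceil$. The factor is then at most $k^\eta$.
\end{proof}

\appendix

\section{Randomized Rounding}\label{app:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
By scaling, assume $q=1$. For fixed $x\ge0$, the variable $R_{u_w}(x)$ equals $\lfloor x\rfloor$ plus a $0/1$ variable, and its mean is $\lfloor Bx\rfloor/B\in[x-\frac1B,x]$. So for fixed $x_1,\dots,x_r\ge0$ with total $M$, the variable $V=\sum_wR_{u_w}(x_w)$ is a sum of independent $0/1$ variables (some of them constant) with mean $\mu\in[M-1,M]$.

Put $t=\varepsilon\mu+\lambda-1$. Then $2\mu+t\le3t/\varepsilon$, and hence $t^2/(2\mu+t)\ge\varepsilon t/3\ge\ln(1/\delta)$. By the Chernoff bound, each of the inequalities
\begin{equation}\label{eq:chernoff}
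  V\ge(1-\varepsilon)M-\lambda\qquad\text{and}\qquad V\le(1+\varepsilon)M+\lambda
\end{equation}
holds with probability at least $1-\delta$.

For~(a), take $x_w=b_w/(1+\varepsilon)$. If $\ell+u_w\le x_w$, then $\ell+u_w\le b_w-\varepsilon(\ell+u_w)\le b_w-\varepsilon u_w\le f_w$. So $\Sum(f)\ge V$ for every $f$ as in~(a), and the first inequality in~\eqref{eq:chernoff} gives the claim.

For~(b), take $x_w=b_w/(1-\varepsilon)$. If $\ell+u_w\le f_w$, then $\ell+u_w\le b_w+\varepsilon(\ell+u_w)$, that is, $\ell+u_w\le x_w$. So $\Sum(f)\le V$ for every $f$ as in~(b), and the second inequality gives the claim.
\end{proof}

\section{Reading an Interval}\label{app:reading}

\begin{proof}[Proof of Lemma~\ref{lem:reading}]
Apply Fact~\ref{fact:lv} to $P=X\range ij$ and $T=Y\range{i-k}{j+k}$. For $s\in S$, the value $e_{k+s}$ is the least edit distance between $P$ and a suffix $U$ of $Y\range{i-k}{j+s}$. Let $G(s)=2e_{k+s}$ if $e_{k+s}\le k$, and $G(s)=|P|$ otherwise.

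Let $U$ attain the minimum and let $U'=Y\range{i+s}{j+s}$. One of $U,U'$ is a suffix of the other, and their lengths differ by $\big||U|-|P|\big|\le e_{k+s}$. Thus $\ED(P,U')\le2e_{k+s}$. Since also $\ED(P,U')\le|P|$, we get $G(s)\ge\ED(P,U')$ in both cases.

If $\ED(X,Y)\le k$, then $Y\range{i+\sigma(i)}{j+\sigma(j)}$ is one of the suffixes allowed for $s=\sigma(j)$. By~\eqref{eq:align}, $e_{k+\sigma(j)}\le c(I)\le k$, and so $G(\sigma(j))\le2c(I)$.
\end{proof}

\end{document}
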